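\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{defn}[theorem]{Definition}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\pc}{pc}
\newcommand{\eps}{\varepsilon}
\newcommand{\ALL}{\textup{(ALL)}}
\newcommand{\DIV}[1]{\textup{(DIV$_{#1}$)}}
\newenvironment{claimproof}
 {\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

\title[Minimum degrees for powers of paths and cycles]{Minimum degrees for powers of paths and cycles: the full range for paths and the sharp error term for cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k\ge2$, let $G$ be a large graph on $n$ vertices with minimum degree at least $\delta$, where $\delta<\frac{kn}{k+1}$, and put $s=k\delta-(k-1)n$. For every $s\ge1$ we determine the exact length of the longest $k$th power of a path that $G$ must contain. Allen, B\"ottcher and Hladk\'y ($k=2$) and Hng ($k\ge3$) did this for $s$ linear in $n$. We also replace the linear error term in their dichotomy for $k$th powers of cycles by the constant $(k+1)\lfloor k/2\rfloor$. This constant is best possible, but it can be omitted when $\delta$ is bounded away from the jumps of the extremal function. These results settle both problems posed by Hng.
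\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many results in extremal graph theory describe the subgraphs forced by a large minimum degree. The prototype is Dirac's theorem~\cite{Dirac} that minimum degree $n/2$ forces a Hamiltonian cycle in a graph on $n\ge3$ vertices. Let $P^k_\ell$ and $C^k_\ell$ be the $k$th powers of the path and the cycle on $\ell$ vertices, in which vertices at distance at most $k$ are adjacent. We call $\ell$ their \emph{length}. The following extension of Dirac's theorem was conjectured by P\'osa and Seymour.

\begin{theorem}[Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}]\label{thm:kss}
For every $k$ and all sufficiently large $n$, every $n$-vertex graph with minimum degree at least $\frac{kn}{k+1}$ contains $C^k_n$.
\end{theorem}

At the other extreme, Yuan~\cite{Yuan} determined the Tur\'an number of $P^k_\ell$ for fixed $\ell$ and large $n$. The lengths forced by minimum degrees between $\frac{(k-1)n}{k}$ and $\frac{kn}{k+1}$ were studied by Allen, B\"ottcher and Hladk\'y~\cite{ABH} for $k=2$ and by Hng~\cite{Hng} for $k\ge3$. To describe their work, given integers $k,n,\delta$ we put
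\[
a:=n-\delta,\qquad s:=k\delta-(k-1)n,\qquad\text{so that}\qquad n=ka+s.
\]
The range $\frac{(k-1)n}{k}<\delta<\frac{kn}{k+1}$ is then $0<s<a$. Define
\[
r_p:=\Big\lfloor\frac{a+s}{s+1}\Big\rfloor,\qquad r_c:=\Big\lceil\frac as\Big\rceil,\qquad
t_p:=\Big\lceil\frac{a+s}{r_p}\Big\rceil,\qquad t_c:=\Big\lceil\frac{a+s}{r_c}\Big\rceil.
\]
With $f(t):=t+(k-1)(\lfloor t/2\rfloor+1)$, the extremal functions of~\cite{Hng} are
\[
\pp_k(n,\delta):=\min\{f(t_p),n\},\qquad \pc_k(n,\delta):=\min\{t_c+(k-1)\lfloor t_c/2\rfloor,n\}.
\]
For linear $s$ they jump close to the points where $a/s$ is an integer.

The extremal graphs have a common form. For a graph $H$ on $a+s$ vertices with $\delta(H)\ge s$, let $J(H)$ be the join of $H$ and a complete $(k-1)$-partite graph with parts of size $a$. It has $n$ vertices and minimum degree $\delta$. Taking for $H$ a disjoint union of $r_p$ cliques of sizes as equal as possible gives the graph $G_p(k,n,\delta)$, whose longest $k$th power of a path has length $\pp_k(n,\delta)$; see~\cite[Section~1]{Hng}. For $G_c(k,n,\delta)$ one takes $r_c$ such cliques and joins one vertex of a largest clique to all the smaller cliques.

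\begin{theorem}[Allen, B\"ottcher and Hladk\'y~\cite{ABH}; Hng~\cite{Hng}]\label{thm:old}
Let $k\ge2$ and $\nu>0$, let $n$ be sufficiently large and let $\nu n\le s<a$. Every $n$-vertex graph $G$ with $\delta(G)\ge\delta$ contains $P^k_{\pp_k(n,\delta)}$, and contains $C^k_\ell$ for every positive $\ell\le\pc_k(n,\delta)$ divisible by $k+1$.
\end{theorem}

Under the same hypotheses, \cite[Theorem~4(ii)]{ABH} and \cite[Theorem~1.5(ii)]{Hng} state a dichotomy. Either $G$ contains $C^k_\ell$ for all $k+1\le\ell\le\pc_k(n,\delta)$ with $\chi(C^k_\ell)\le k+2$, or it contains $C^k_\ell$ for all positive $\ell\le(k+1)s-\nu n$ divisible by $k+1$. Hng~\cite[Section~8]{Hng} ends with two predictions: that $G_p(k,n,\delta)$ is extremal for all $s\ge1$, and that the error term $\nu n$ can be removed. We prove the first. The second turns out to be false in general, and we find the correct error term.

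The first alternative of the dichotomy needs a small correction. Write $\ell=(k+1)q+g$ with $q\ge1$ and $0\le g\le k$. Then $\chi(C^k_\ell)\le k+2$ if and only if $g\le q$. We call $\ell$ \emph{admissible} if
\[
g\le q\qquad\text{and}\qquad 2q+g\le t_c.
\]
For $k=2$ these are exactly the lengths in the first alternative. For $k\ge3$ some lengths within $k^2$ of $\pc_k(n,\delta)$, none divisible by $k+1$, may be left out, and we shall see that they have to be. Consider the following properties of a graph $G$.
\begin{itemize}[leftmargin=5em]
\item[\ALL] $C^k_\ell\subseteq G$ for every admissible $\ell$.
\item[\DIV{z}] $C^k_{(k+1)q}\subseteq G$ for every integer $q$ with $1\le q\le s-z$.
\end{itemize}

\begin{theorem}\label{thm:main}
For $k\ge2$ and $\nu>0$ there are $n_0=n_0(k)$ and $n_1=n_1(k,\nu)$ such that the following hold for all integers $\delta$ with $\frac{(k-1)n}{k}<\delta<\frac{kn}{k+1}$ and all $n$-vertex graphs $G$ with $\delta(G)\ge\delta$.
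\begin{enumerate}[label=(\roman*)]
\item\label{main:path} If $n\ge n_0$, then $P^k_{\pp_k(n,\delta)}\subseteq G$.
\item\label{main:cycle} If $n\ge n_1$ and $s\ge\nu n$, then $G$ satisfies \ALL{} or \DIV{\lfloor k/2\rfloor}.
\item\label{main:generic} If $n\ge n_1$, $s\ge\nu n$ and $a/s$ differs from every integer by at least $\nu$, then $G$ satisfies \ALL{} or \DIV{0}.
\end{enumerate}
\end{theorem}

Part~\ref{main:path} is tight because of $G_p(k,n,\delta)$, and \DIV{0} cannot be extended because of the complete $(k+1)$-partite graph $K_{a,\dots,a,s}$. The other bounds are tight as well.

\begin{proposition}\label{prop:sharp}
Let $k\ge2$.
\begin{enumerate}[label=(\roman*)]
\item\label{sharp:all} If $C^k_{(k+1)q+g}\subseteq G_c(k,n,\delta)$ with $q\ge1$ and $0\le g\le k$, then $2q+g\le t_c$.
\item\label{sharp:div} If $r\ge2$, $s\ge3k$ and $a=r(2s-k+1)-s$, then some graph on $n=ka+s$ vertices with minimum degree $n-a$ satisfies neither \ALL{} nor \DIV{\lfloor k/2\rfloor-1}.
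\end{enumerate}
\end{proposition}

\begin{proof}
Consider a copy of $C^k_{(k+1)q+g}$ in $J(H)$. Its independence number is $q$, so it has at least $2q+g$ vertices in $H$. Any $k$ consecutive vertices include a vertex of $H$, so its vertices in $H$ form a cycle or an edge of $H$. This gives~\ref{sharp:all}.

For~\ref{sharp:div} let $H$ consist of $r$ disjoint copies of $K_{s-k+1,\,s-k+1,\,k-1}$. Then $\delta(H)=s$. The power of a cycle meets only one of these copies, so it is covered by $k+1$ independent sets and $k-1$ further vertices. Hence $g\le k-1$, and the admissible length $k(k+2)$ is missing. Moreover $2q\le2s-k+1$, that is, $q\le s-\lfloor k/2\rfloor$.
\end{proof}

If $k\ge3$ and $t_c$ is even, then $\ell=\pc_k(n,\delta)-1$ has $2q+g=t_c+k-2$. So $G_c(k,n,\delta)$ satisfies neither alternative of \cite[Theorem~1.5(ii)]{Hng} as worded there. The same correction applies to the assertion about cycles in \cite[Lemma~3.4]{Hng}, and we prove the corrected version as Lemma~\ref{lem:extA}. It does not affect Theorem~\ref{thm:old} or the stability lemmas of~\cite{ABH,Hng}, which we use.

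Our proofs of~\ref{main:cycle} and~\ref{main:generic} follow the framework of regularity and stability from~\cite{ABH,Hng}. The new ingredients are a description of $K_{k+2}$-free clique components with small tiling number, and an exact analysis of graphs of that shape. Part~\ref{main:path} needs a separate argument, since for sublinear $s$ the edges that matter may be invisible to a regular partition.

Section~\ref{sec:prelim} collects notation and tools. In Section~\ref{sec:main} we state the main lemmas and deduce Theorem~\ref{thm:main}. Section~\ref{sec:stab} proves our stability lemma, Section~\ref{sec:ext} treats near-extremal graphs, and Section~\ref{sec:turan} treats small $s$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $k\ge2$ and $[m]=\{1,\dots,m\}$. We write $\Gamma(X;A)$ for the set of common neighbours in $A$ of the vertices of $X$, and $\deg(X;A)$ for its size, omitting $A$ when $A=V(G)$. The number of edges inside $A$ is $e(A)$. The notation $x\ll y$ means that $x$ is positive and sufficiently small in terms of $y$.

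A vertex counts as its own non-neighbour. Thus $\delta(G)\ge\delta$ says that every vertex has at most $a$ non-neighbours. It implies that any $k$ vertices have at least $s$ common neighbours, and that
\begin{equation}\label{eq:budget}
\text{if $|I|\ge a-x$ and $\deg(v;I)\le y$, then $v$ has at most $x+y$ non-neighbours outside $I$.}
\end{equation}

\subsection{Tools}
We use the following classical facts about a graph $H$ on $N$ vertices.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T:dirac} If $H$ is connected, it has a path on $\min\{N,2\delta(H)+1\}$ vertices~\cite{Dirac}.
\item\label{T:eg} If $H$ has no path on $t\ge2$ vertices, then $e(H)\le(t-2)N/2$~\cite{EG}.
\item\label{T:pan} If $N\ge4$ and $\delta(H)\ge N/2+1$, then any two vertices are the ends of paths of every order from $3$ to $N$~\cite{Williamson}.
\item\label{T:es} If $\delta(H)\ge0.51N$ and $N$ is large in terms of $t$, then $K_{t,t,t}\subseteq H$~\cite{ES}.
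\item\label{T:stab} Let $1/N\ll\nu\ll\eps,1/k$. If $e(H)\ge\frac{k-1}{2k}N^2$ and $H$ has at most $\nu N^{k+1}$ copies of $K_{k+1}$, then $V(H)$ has a partition into $k$ parts of size at least $\lfloor N/k\rfloor$ with at most $\eps N^2$ edges inside the parts. This combines the removal lemma~\cite{EFR} with the Erd\H os--Simonovits stability theorem~\cite{Sim}.
\end{enumerate}

The next lemma is a standard consequence of convexity.

\begin{lemma}\label{lem:convex}
Let $\beta,1/T\ll\gamma,1/k$ and $p\le k+1$. In an $n$-vertex graph, suppose that $T$ vertices each have at least $\gamma n$ neighbours in each of the sets $S_1,\dots,S_p$. Then some $k$ of them have at least $\beta n$ common neighbours in each $S_j$.
\end{lemma}

\begin{proof}
Choose a $p$-tuple of vertices uniformly at random. For each of the given vertices $v$, it lies in $\prod_j\Gamma(v;S_j)$ with probability at least $\gamma^p$. By convexity, some $k$ of these events, belonging to $v_1,\dots,v_k$ say, hold together with probability at least $\binom{\gamma^pT}{k}/\binom Tk\ge\beta$. This probability equals $\prod_j(\deg(v_1,\dots,v_k;S_j)/n)$.
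\end{proof}

\begin{lemma}\label{lem:dfs}
Let $d>0$. If at most $N$ vertices of a graph have degree less than $d$, then all but at most $10N$ vertices start a path with at least $0.9d$ edges.
\end{lemma}

\begin{proof}
Call a vertex \emph{low} if its degree is less than $d$, and \emph{high} otherwise. Suppose that $v$ starts no such path. It suffices to show that at least a tenth of the component of $v$ is low.

Take a depth-first search tree of this component rooted at $v$. Every edge joins a vertex to one of its ancestors, and every vertex has fewer than $0.9d$ proper ancestors. So a high vertex has more than $0.1d$ proper descendants. Let $y_1,\dots,y_p$ be the high vertices without a high proper descendant. Their descendants include at least $0.1dp$ low vertices. Fix a child of each $y_j$. Every high vertex is a proper ancestor of one of these children, so there are at most $0.9dp$ high vertices.
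\end{proof}

Disjoint vertex sets in an $n$-vertex graph are \emph{$\eps$-joined} if every vertex in one of them has at most $\eps n$ non-neighbours in each of the others.

\begin{lemma}\label{lem:complete}
Let $1/n\ll\eps\ll\beta,1/k$ and $p\le k+1$, and let $B_1,\dots,B_p$ be $\eps$-joined sets in an $n$-vertex graph $G$. Let $F$ be a graph with $\Delta(F)\le2k$ whose vertex set is partitioned into a set $S\subseteq V(G)\setminus\bigcup B_i$ with $F[S]\subseteq G$ and independent sets $S_1,\dots,S_p$. The \emph{candidates} for $x\in S_i$ are the vertices of $B_i$ adjacent in $G$ to all $F$-neighbours of $x$ in $S$. Suppose that every such $x$ has at least $\beta n$ candidates, and that either
\begin{enumerate}[label=(\alph*)]
\item\label{comp:a} for each $i$, all but at most $\eps n$ vertices of $S_i$ have at least $|S_i|+\beta n$ candidates, or
\item\label{comp:b} $|S|\le\eps n$, and $|S_i|\le|B_i|$ for each $i$.
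\end{enumerate}
Then $F$ embeds in $G$ with $S$ fixed and each $S_i$ mapped into $B_i$.
\end{lemma}

\begin{proof}
Call $x\notin S$ \emph{special} if it is an exception in~\ref{comp:a}, or, in case~\ref{comp:b}, if it has a neighbour in $S$. There are at most $2k\eps n$ special vertices. Each embedded neighbour outside $S$ rules out at most $\eps n$ candidates, so we can embed the special vertices greedily. In case~\ref{comp:a} we then embed all other vertices greedily.

In case~\ref{comp:b} we complete $S_1,\dots,S_p$ in turn. A remaining vertex of $S_i$ is compatible with at least $\beta n-4k\eps n$ unused vertices of $B_i$. An unused vertex of $B_i$ has at most $k\eps n$ non-neighbours in the other sets, so it is incompatible with at most $2k^2\eps n$ remaining vertices of $S_i$. The first bound verifies Hall's condition for sets of size at most $2k^2\eps n$, and the second verifies it for larger sets.
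\end{proof}

We call the vertices of $S_i$ \emph{slots with label $i$}.

\subsection{Lifting}
As in~\cite{ABH} and \cite[Lemma~7.1]{Hng}, we turn paths and cycles into their powers by inserting vertices. Let $I_1,\dots,I_{k-1}$ be $\eps$-joined, and let $S$ be a path or cycle avoiding them. An edge counts as a cycle on two vertices. Cut $S$ into consecutive \emph{blocks}. On a cycle each block must be an edge or a triangle of $G$. On a path the blocks are edges, followed by a single vertex if the order is odd. Insert a \emph{group} of slots labelled $1,\dots,k-1$ before each block, and for a path of even order also after the last block. Let $F$ be the $k$th power of the result.

Slots with equal labels are at distance at least $k+1$. Vertices of $S$ which are adjacent in $F$ lie in one block or are consecutive on $S$. The neighbours in $S$ of a slot lie in the one or two blocks next to its group, whose union we call a \emph{window}. Hence Lemma~\ref{lem:complete}\ref{comp:a} embeds $F$ provided that, for each $i$, every window has at least $\beta n$ common neighbours in $I_i$, and all but $\eps n$ windows have at least $\beta n$ more than the number of groups. We then say that $S$ \emph{lifts}. A path on $t$ vertices lifts to $P^k_{f(t)}$. A cycle with $q$ blocks, of which $g$ are triangles, lifts to $C^k_{(k+1)q+g}$.

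We need one variation. In a group between two blocks we may replace the slot labelled $i$ by both ends of an edge $uv$, called a \emph{bridge}, provided that the two blocks lie in $\Gamma(u,v)$. The blocks are then at distance $k+1$, so no edge between them is needed. In $F$ the vertices $u,v$ are adjacent neither to a slot labelled $i$ nor to another bridge replacing such a slot. So lifting works as before, using $I_i\setminus\{u,v\}$ and the sets $\Gamma(u,v;I_j)$ for $j\ne i$. Each bridge adds one to the length.

\subsection{Properties of some functions}
Let $0<s<a$ and put $L:=\frac{a+s}{2r_c}$. Since $r_c\ge2$, $a+s\le(r_c+1)s$ and $a+s\le\frac{2n}{k+1}$, we have
\begin{equation}\label{eq:L}
L\le\tfrac34s,\qquad (k+1)L\le\tfrac n2,\qquad t_c\le2L+1.
\end{equation}
If $0<\eta<1$ and $(\delta/n+\eta/2)m\le\delta^*\le m-1$, then
\begin{equation}\label{eq:bump}
\pp_k(m,\delta^*)\ge(1+\eta/2)(k+1)Lm/n.
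\end{equation}
Indeed, mark the parameters of $(m,\delta^*)$ with a star. Then $r_p^*<1+a^*/s^*\le1+a/s$, so $r_p^*\le r_c$. Also $(a^*+s^*)/m=1-(k-1)a^*/m\ge(1+\eta/2)(a+s)/n$. Now use $f(t)\ge(k+1)t/2$ and $(k+1)L\le n/2$.

\section{Main lemmas and proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Connected $K_{k+1}$-components and fractional tilings}
Join two copies of $K_{k+1}$ in a graph if they share $k$ vertices. The components of this auxiliary graph are the \emph{$K_{k+1}$-components}. When $s\ge1$ they correspond to those of~\cite{ABH,Hng}. A $K_{k+1}$-component $C$ \emph{contains $K_{k+2}$} if one of its members extends to a copy of $K_{k+2}$, and is \emph{$K_{k+2}$-free} otherwise.

A \emph{fractional tiling} of $C$ gives non-negative weights to the members of $C$ so that each vertex receives total weight at most $1$. Let $\tau(C)$ be the maximum total weight of a fractional tiling. By linear programming duality, $\tau(C)$ is also the minimum total weight of a \emph{fractional cover}, that is, a non-negative weighting of the vertices in which every member of $C$ has weight at least $1$.

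\subsection{Regularity method}
The next lemma combines the degree form of the Regularity Lemma~\cite{Sze}, which gives~\ref{R:deg} and~\ref{R:sparse}, with the Blow-up Lemma~\cite{KSSblow} in the version of~\cite{ABHKP}, which gives~\ref{R:embed}. See \cite[Lemmas~3.1 and~A.1]{Hng}.

\begin{lemma}\label{lem:reg}
Let $1/n\ll1/m_1\ll\eps\ll d\ll1/k$ and let $G$ be an $n$-vertex graph with $\delta(G)\ge\delta\ge n/2$. There are $m$ disjoint \emph{clusters} of equal size covering all but at most $\eps n$ vertices, with $1/\eps\le m\le m_1$, and a \emph{reduced graph} $R$ on the clusters, such that
\begin{enumerate}[label=(R\arabic*)]
\item\label{R:deg} $\delta(R)\ge(\delta/n-2d)m$;
\item\label{R:sparse} each vertex of a cluster $V$ has at most $2dn$ neighbours in the union of the clusters not adjacent to $V$ in $R$, including $V$ itself;
\item\label{R:embed} $F\subseteq G$ whenever $\Delta(F)\le2k$ and some homomorphism $F\to R$ sends at most $(1-2d)n/m$ vertices to each cluster.
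\end{enumerate}
\end{lemma}

We use a fractional version of \cite[Lemma~3.2]{Hng}. Its standard proof is in Appendix~\ref{sec:embed}.

\begin{lemma}[Embedding Lemma]\label{lem:embed}
In the setting of Lemma~\ref{lem:reg}, let $C$ be a $K_{k+1}$-component of $R$, and let $1\le q\le(1-3d)\tau(C)n/m$ and $0\le g\le\min\{q,k\}$. If $g=0$ or $C$ contains $K_{k+2}$, then $C^k_{(k+1)q+g}\subseteq G$.
\end{lemma}

\subsection{Stability method}
If every $K_{k+1}$-component of $R$ contains $K_{k+2}$, the earlier stability lemmas suffice. They imply the following.

\begin{lemma}[{\cite[Lemma~9]{ABH} and \cite[Lemma~3.3]{Hng}}]\label{lem:oldstab}
Let $1/n\ll\eta\ll\mu,1/k$ and let $G$ be an $n$-vertex graph with $\delta(G)=\delta$, where $(\frac{k-1}k+\mu)n<\delta<\frac{kn-1}{k+1}$. Then either
\begin{enumerate}[label=(C\arabic*)]
\item\label{C:factor} some $K_{k+1}$-component has vertex-disjoint members which cover at least $\min\{(k+1)s,\allowbreak\pp_k(n,\delta+\eta n),\frac{11n}{20}\}$ vertices, or
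\item\label{C:ext} $G$ has $k-1$ disjoint independent sets of total size at least $(k-1)a-6k\eta n$ whose removal leaves only connected components of size at most $1.9s$.
\end{enumerate}
\end{lemma}

A $K_{k+2}$-free component $C$ satisfies $\tau(C)\ge s$ by \cite[Lemma~4.2]{Hng}. Transferring this bound from $R$ to $G$ is what produces the error term $\nu n$. We show that near-equality forces the following structure.

\begin{defn}
An \emph{$\eta$-skeleton} of a graph on $n=ka+s$ vertices consists of disjoint vertex sets $B_0,\dots,B_k,D_1,\dots,D_k$ such that $|B_0|\ge s-\eta n$, $|B_i\cup D_i|\ge a-\eta n$ for $i\in[k]$, and every vertex lies in at most $\eta n$ stray edges. An edge is \emph{stray} if it lies inside one of $B_0,\dots,B_k$ or joins $D_i$ to $B_0\cup B_i$ for some $i$. The skeleton is \emph{exact} if there are no stray edges.
\end{defn}

\begin{lemma}[Stability Lemma]\label{lem:stab}
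Let $1/n\ll\eta\ll\nu,1/k$ and $s\ge\nu n$. Let $G$ be an $n$-vertex graph with $\delta(G)\ge\delta$ which has a $K_{k+2}$-free $K_{k+1}$-component. Suppose that $\tau(C)\le s+\eta^2n$ for all $K_{k+1}$-components $C$. Then the following hold.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S:one} $G$ has an exact $\eta$-skeleton.
\item\label{S:two} Suppose also that $s<a$ and that $a/s$ differs from every integer by at least $\nu$. Then either some $K_{k+1}$-component $C$ containing $K_{k+2}$ has $\tau(C)\ge L+\eta n$, or $G$ has an exact $\eta^{1/4}$-skeleton with $|B_i|\ge s+\eta n$ for all $i\in[k]$.
\end{enumerate}
\end{lemma}

Each of the two structures has its own extremal lemma.

\begin{lemma}[First Extremal Lemma]\label{lem:extA}
Let $1/n\ll\eps\ll\nu,1/k$ and $\nu n\le s<a$, and let $G$ be an $n$-vertex graph with $\delta(G)\ge\delta$. Suppose that disjoint sets $I_1,\dots,I_{k-1},A_1,\dots,A_p$ cover all but at most $\eps n$ vertices, and that for all $i$ and $j$
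\begin{enumerate}[label=(\roman*)]
\item $|I_i|\ge a-\eps n$, and each vertex of $I_i$ has at most $\eps n$ neighbours in $I_i$;
\item $|A_j|\le1.91s$, and each vertex of $A_j$ has at most $\eps n$ neighbours in $\bigcup_{h\ne j}A_h$.
\end{enumerate}
Then $G$ satisfies \ALL.
\end{lemma}

\begin{lemma}[Second Extremal Lemma]\label{lem:extB}
Let $1/n\ll\eps\ll\nu,1/k$ and $\nu n\le s<a$. An $n$-vertex graph $G$ with $\delta(G)\ge\delta$ and an $\eps$-skeleton satisfies \ALL{} or \DIV{\lfloor k/2\rfloor}. If moreover $|B_i|\ge s$ for all $i\in[k]$, then $G$ satisfies \ALL{} or \DIV{0}.
\end{lemma}

Our last lemma covers minimum degrees close to the Tur\'an threshold.

\begin{lemma}\label{lem:turan}
Let $1/n\ll\nu\ll1/k$ and $1\le s\le\nu n$. Every $n$-vertex graph $G$ with $\delta(G)\ge\delta$ contains $P^k_{f(t_p)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~\ref{main:path} follows from Lemma~\ref{lem:turan} and Theorem~\ref{thm:old}. For the other parts choose $1/n\ll1/m_1\ll\eps\ll d\ll\eta\ll\nu,1/k$ and take $R$ from Lemma~\ref{lem:reg}. By~\eqref{eq:L} and Lemma~\ref{lem:embed}, property \ALL{} holds if
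\begin{equation}\label{eq:goal}
\text{some $K_{k+1}$-component $C$ of $R$ contains $K_{k+2}$ and has $\tau(C)\ge(1+\eta/3)Lm/n$.}
\end{equation}

Suppose first that every $K_{k+1}$-component of $R$ contains $K_{k+2}$. A copy of $P^k_\ell$ in $R$ yields $\lfloor\ell/(k+1)\rfloor$ disjoint members of one such component. If $\delta(R)\ge\frac{km-1}{k+1}$, then adding a universal vertex and applying Theorem~\ref{thm:kss} gives $P^k_m\subseteq R$, and~\eqref{eq:goal} follows. Otherwise, if $\delta(R)\ge(\delta/n+\eta/2)m$, then~\eqref{eq:goal} follows from Theorem~\ref{thm:old} and~\eqref{eq:bump}.

In the remaining case apply Lemma~\ref{lem:oldstab} to $R$ with $\mu=\nu/(2k)$. Outcome~\ref{C:factor} gives~\eqref{eq:goal}, by~\ref{R:deg}, \eqref{eq:L} and~\eqref{eq:bump}. In outcome~\ref{C:ext} each of the independent sets has size at most $m-\delta(R)$, and hence each has size at least $(a/n-7k\eta)m$. The connected components have size at most $1.91sm/n$. By~\ref{R:sparse}, the corresponding unions of clusters satisfy the hypotheses of Lemma~\ref{lem:extA} with $8k\eta$ in place of $\eps$. So \ALL{} holds.

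Now suppose that $R$ has a $K_{k+2}$-free $K_{k+1}$-component. Put $a':=\lceil(a/n+2d)m\rceil$ and $s':=m-ka'$. Then $\delta(R)\ge m-a'$ and $|s'/m-s/n|\le3kd$. If some $K_{k+1}$-component has $\tau(C)>s'+\eta^2m$, then Lemma~\ref{lem:embed} gives \DIV{0}. Otherwise Lemma~\ref{lem:stab} applies to $R$ with $a'$, $s'$ and $\nu/2$. By~\ref{R:sparse}, the skeleton in~\ref{S:one} yields a $2\eta$-skeleton of $G$, and Lemma~\ref{lem:extB} gives~\ref{main:cycle}.

Under the hypothesis of~\ref{main:generic}, the ratio $a'/s'$ differs from every integer by at least $\nu/2$, and $\lceil a'/s'\rceil=r_c$. The first outcome of~\ref{S:two} then gives~\eqref{eq:goal}. The second yields a $2\eta^{1/4}$-skeleton of $G$ with $|B_i|\ge s$ for all $i\in[k]$, and Lemma~\ref{lem:extB} completes the proof.
\end{proof}

\section{Proving our stability lemma}\label{sec:stab}

We examine a lightest clique under an optimal fractional cover. Fractional covers were used in a related way to prove tiling theorems by Hladk\'y, Hu and Piguet~\cite{HHP} and by Hurley, Joos and Lang~\cite{HJL}.

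\begin{proof}[Proof of Lemma~\ref{lem:stab}\ref{S:one}]
Let $C$ be $K_{k+2}$-free, let $w$ be an optimal fractional cover of $C$, and let $Q=\{u_0,\dots,u_k\}\in C$ have minimum weight. We may assume that $w(u_0)\ge\frac1{k+1}$. The sets $U_i:=\Gamma(Q\setminus\{u_i\})$ have size at least $s$. They are independent and pairwise disjoint because $C$ is $K_{k+2}$-free.

Define the \emph{excess} $x(v)$ to be $w(v)-w(u_i)$ if $v\in U_i$, and $w(v)$ if $v$ lies in no $U_i$. It is non-negative by the choice of $Q$. As $w(Q)\ge1$, we have
\[
s+\eta^2n\ge\sum_{i=0}^kw(u_i)|U_i|+\sum_vx(v)\ge s+\frac{|U_0|-s}{k+1}+\sum_vx(v).
\]
So $|U_0|\le s+(k+1)\eta^2n$, and the set $E_1$ of vertices with excess at least $\frac1{2(k+1)}$ has size at most $2(k+1)\eta^2n$. Let $E_2$ be the set of vertices with at least two non-neighbours among $u_1,\dots,u_k$. Counting the non-neighbours of $u_1,\dots,u_k$ gives $n-|U_0|+|E_2|\le ka$, so $|E_2|\le(k+1)\eta^2n$.

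Put $B_0:=U_0$. For $i\in[k]$ let $N_i$ consist of the vertices outside $E_1$ whose only non-neighbour among $u_1,\dots,u_k$ is $u_i$. These sets have size at most $a$ and partition the complement of $B_0\cup E_1\cup E_2$. Hence $|N_i|\ge a-4(k+1)\eta^2n\ge a-\eta n$. Let $B_i$ be the set of vertices of $N_i$ with a neighbour in $B_0$, and let $D_i:=N_i\setminus B_i$.

It remains to exclude an edge $vy$ with $v\in B_i$ and $y\in N_i$. Let $u\in B_0$ be a neighbour of $v$ and put $K:=Q\setminus\{u_0,u_i\}$. In the sequence of cliques
\[
Q,\qquad K\cup\{u_i,u\},\qquad K\cup\{u,v\},\qquad K\cup\{v,y\}
\]
consecutive terms share at least $k$ vertices. So the last term lies in $C$, and $w(v)+w(y)\ge w(u_0)+w(u_i)$. Neither $v$ nor $y$ lies in any $U_j$ with $j\ne i$, and at most one of them lies in the independent set $U_i$. Thus $x(v)+x(y)\ge w(u_0)\ge\frac1{k+1}$, contradicting $v,y\notin E_1$.
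\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}\ref{S:two}]
Put $\rho:=\eta^{1/3}$, $\gamma:=\nu^5/10$ and $r:=r_c$. Then $2\le r\le1/\nu$ and $a+s=(r+\theta)s$ with $\nu\le\theta\le1-\nu$.

Take the skeleton from~\ref{S:one}. We are done unless, after relabelling, $|B_1|<s+\eta n$. Then $|D_1|\ge a-s-2\eta n$, while the non-neighbours of a vertex of $B_0$ show that $\sum_i|D_i|\le a-s+\eta n$. So $|B_h|\ge a-4\eta n$ for $h\ge2$, and by~\eqref{eq:budget} each vertex of $B_h$ has at most $4\eta n$ non-neighbours outside $B_h$. Let $H$ be induced by the vertices of $D_1$ with at most $\sqrt\eta n$ non-neighbours in each of $B_2,\dots,B_k$. This omits at most $4k\sqrt\eta n$ vertices. A vertex of $D_1$ has at least $|B_0\cup B_1\cup D_1|-a\ge s-2\eta n$ neighbours in $D_1$. Therefore
\begin{equation}\label{eq:H}
\big||V(H)|-(r-2+\theta)s\big|\le\rho n\qquad\text{and}\qquad\delta(H)\ge s-\rho n.
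\end{equation}
In particular $H$ has at most $2/\nu$ connected components.

We claim that one of them, $X$, satisfies $|X|>2L+\gamma n$ and $\big||X|-2s\big|>\gamma n$. Otherwise, as $2L=(1+\theta/r)s$, each component $X$ has a number $c(X)\in\{1,2\}$ with
\[
c(X)s-\gamma n\le|X|\le c(X)(1+\theta/r)s+\gamma n.
\]
The lower bounds, \eqref{eq:H} and $\theta\le1-\nu$ give $\sum c(X)\le r-2$. The upper bounds then give $|V(H)|\le(r-2+\theta)s-2\theta s/r+2\gamma n/\nu$. This contradicts~\eqref{eq:H}, since $\theta s/r\ge\nu^3n$.

Consider the cliques consisting of an edge of $X$ and one vertex from each of $B_2,\dots,B_k$. Given two of them whose edges meet, greedily choose pairwise adjacent vertices $b_h\in B_h$ such that $b_h$ is adjacent to all vertices of both cliques outside $B_h$. Exchanging vertices one at a time for the $b_h$ connects the two cliques. So all these cliques lie in one $K_{k+1}$-component $C_X$. A triangle in $X$ extends greedily in the same way, and shows that $C_X$ contains $K_{k+2}$.

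Each edge of $X$ lies in at least $(1-\rho)\prod_{h\ge2}|B_h|$ of these cliques. Take a fractional matching of $X$ of weight at most $s+\gamma n$, and spread the weight of each edge evenly over its cliques. A vertex of $B_h$ receives at most $(s+\gamma n)/((1-\rho)|B_h|)\le1$, since $a\ge(1+\nu)s$. So we obtain a fractional tiling. As $\tau(C_X)\le s+\eta^2n$, the fractional matching number $\mu$ of $X$ satisfies
\[
\mu\le\tau(C_X)\le s+\rho n.
\]
By~\ref{T:dirac} and~\eqref{eq:L} we have $\mu\ge\min\{\lfloor|X|/2\rfloor,\delta(H)\}\ge L+\eta n$. So we are done if $X$ contains a triangle.

Otherwise $|X|\ge2\delta(H)$, whence $|X|>2s+\gamma n$. There is a fractional vertex cover of $X$ of weight $\mu<|X|/2$ with values in $\{0,\frac12,1\}$; see~\cite{Schrijver}. The set $B_1'$ of vertices of weight $0$ is nonempty and independent. Let $B_0'$ be the neighbourhood in $X$ of one of its vertices. Then $B_0'$ is independent, its vertices have weight $1$, and $s-\rho n\le|B_0'|\le s+\rho n$. At most $4\rho n$ further vertices have positive weight, so $|B_1'|\ge|X|-s-5\rho n\ge s+\eta n$.

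Put $D_1':=B_0\cup B_1\cup(V(H)\setminus X)$. This set sends no edges to $X$, and $|B_1'\cup D_1'|\ge a-6\rho n$. With $B_h':=B_h$ and $D_h':=\varnothing$ for $h\ge2$, we have the required skeleton.
\end{proof}

\section{Near-extremal graphs}\label{sec:ext}

Our first proof follows the plan of the extremal lemmas in~\cite{ABH,Hng}, from which we take the sets $W_i$ and $X_j$ and the final count.

\begin{proof}[Proof of Lemma~\ref{lem:extA}]
Choose $\eps\ll\eps'\ll\xi\ll\nu,1/k$. We have $|I_i|\le a+\eps n$, and by~\eqref{eq:budget} each vertex of $I_i$ has at most $2\eps n$ non-neighbours outside $I_i$. Delete from the sets $A_j$ the at most $2k\sqrt\eps n$ vertices with more than $\sqrt\eps n$ non-neighbours in some $I_i$, discard empty sets, and put $A:=\bigcup A_j$. Then $|A|\ge a+s-\eps'n$, so every vertex of $G$ has at least $s-\eps'n$ neighbours in $A$. It follows that
\[
|A_j|\ge0.99s,\qquad \delta(G[A_j])\ge0.52|A_j|,\qquad 2\le p\le2/\nu.
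\]
A \emph{$g$-chain} is a path on $3g$ vertices made up of $g$ consecutive triangles. If $A'\subseteq A_j$ and $|A'|\ge0.99|A_j|$, then $\delta(G[A'])\ge0.51|A'|$. So~\ref{T:pan} and~\ref{T:es} give the following.
\begin{itemize}
\item[(P)] Any two vertices of $A'$ are joined in $A'$ by paths of all orders from $3$ to $|A'|$. Also $A'$ contains $K_{k+2,k+2,k+2}$, and hence a $g$-chain for each $g\le k$.
\end{itemize}

Let $W_i:=\{v:\deg(v;I_i)<\xi n\}$ and $H:=G-\bigcup W_i$. Then $W_i$ contains $I_i$ and avoids $A$ and the other sets $I_h$. Thus $|W_i\setminus I_i|\le\eps'n$ and $|V(H)\setminus A|\le\eps'n$.

Fix an admissible $\ell=(k+1)q+g$. By~\eqref{eq:L} we have $2q+g\le1.51s$. Call a cycle in $H$ \emph{good} if it has $2q+g$ vertices, contains a $g$-chain, and its vertices outside $A$ are at pairwise distance at least $6$ along it. Cut a good cycle into $g$ triangles and $q-g$ edges. Each window has at most one vertex outside $A$, and so has at least $\xi n/2$ common neighbours in each $I_i$. All but $2\eps'n$ windows lie in $A$ and have at least $a-\eps'n$. So a good cycle lifts to $C^k_\ell$.

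If $q\le k+2$, there is a good cycle in $K_{k+2,k+2,k+2}$. If $q>k+2$ and $2q+g\le|A_j|$ for some $j$, we use (P) to close a $g$-chain (an edge if $g=0$) to a good cycle in $A_j$. So assume that $2q+g>|A_j|$ for all $j$.

Suppose that $|W_i|>a$ for some $i$. All degrees in $G[W_i]$ then lie between $1$ and $2\xi n$, so $W_i$ contains two disjoint edges. By~\eqref{eq:budget}, all but $8\xi n$ vertices outside $I_i$ are common neighbours of their four ends. Write $\ell-2=(k+1)q'+g'$ with $0\le g'\le k$. Among these common neighbours, (P) gives a path in $A_1$ with $\lfloor q'/2\rfloor$ blocks, $g'$ of them triangles, and a path in $A_2$ with $\lceil q'/2\rceil$ blocks, all of them edges. Arrange the two paths cyclically and lift, with the two edges as bridges. This gives $C^k_\ell$. So assume that $|W_i|\le a$ for all $i$. Then $N:=|V(H)|\ge a+s$.

Let $X_j:=\{v\in V(H):\deg(v;A_j)\ge\xi n\}$. These sets cover $V(H)$, and $X_j\cap A=A_j$. A \emph{ring} is a cyclic sequence of at least two distinct sets $A_j$, together with disjoint paths in $H$ leading from each set to the next, each having at most one inner vertex and no inner vertex in $A$. Given a ring, use (P) to join the two ends in each of its sets by a path on at least five vertices, one of these paths containing a $g$-chain. Since $0.99s\le2q+g\le1.51s$ and each set has at least $0.99s$ vertices, the orders can be chosen to give a good cycle. So assume that there is no ring.

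A cycle in the incidence graph between the sets $X_j$ and the vertices of $H$ would give a ring. So this graph is a forest, and $\sum_j|X_j|\le N+p-1$.

Next suppose that every vertex of $A_j$ has a neighbour in $V(H)\setminus X_j$. Such a neighbour has fewer than $\xi n$ neighbours in $A_j$, so a maximal matching between the two sets has at least $|A_j|/(\xi n)>p$ edges. Two of them end in the same set $X_h$ with $h\ne j$, and this gives a ring. Hence some vertex of $A_j$ has all its $H$-neighbours in $X_j$, and $|X_j|\ge N-a+1$.

Together these bounds give $p\le\frac{N-1}{N-a}\le\frac{a+s-1}{s}$, so $p\le r_c$. Thus $|X_j|\ge t_c\ge2q+g$ for some $j$. Choose $2q+g-|A_j|\le\eps'n$ vertices of $X_j\setminus A_j$, and make them the centres of disjoint three-vertex paths with ends in $A_j$. By (P), join these paths and a $g$-chain into one path, using connecting paths on five vertices, and close it up through all remaining vertices of $A_j$. The resulting cycle is good.
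\end{proof}

In the second proof we either obtain \ALL{} or \DIV{0} directly, or find a typical copy of $K_{k+1}$ with at most $k-1$ common neighbours. These common neighbours are the source of the term $\lfloor k/2\rfloor$.

\begin{proof}[Proof of Lemma~\ref{lem:extB}]
Choose constants
\[
\eps\ll\eps'\ll\beta\ll1/T'\ll\xi\ll1/T\ll\gamma\ll\nu,1/k,
\]
and assume that neither \ALL{} nor \DIV{0} holds. The non-neighbours of a vertex of $B_0$ show that $\sum_i|D_i|\le a-s+2\eps n$. For $i\in[k]$, each vertex of $B_i$ has at most $2\eps n$ non-neighbours outside $B_i\cup D_i$, by~\eqref{eq:budget}. For each $i\in[k]$, delete from $B_0$ and from the sets $D_j$ with $j\ne i$ the at most $2\sqrt\eps n$ vertices with more than $\sqrt\eps n$ non-neighbours in $B_i$. Afterwards the following hold, where $i,j\in[k]$ are distinct.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E:join} The sets $B_0,\dots,B_k$ are $\eps'$-joined and have size at least $s-\eps'n$. Each vertex of $D_j$ has at most $\eps'n$ non-neighbours in $B_i$.
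\item\label{E:size} Both $B_i\cup B_j$ and $B_0\cup B_i\cup D_i$ have size at least $a+s-\eps'n$. So every vertex of $G$ has at least $s-\eps'n$ neighbours in each of them.
\end{enumerate}
The \emph{$q$-template} is the cyclic sequence of slots in which the labels $0,1,\dots,k$ are repeated $q$ times. Slots labelled $i$ will be filled from $B_i$.

\begin{claim}\label{cl:parity}
For $0\le i\le k$, there are no $k$ disjoint edges $b_hv_h$ with $b_h\in B_i$ such that $\deg(v_1,\dots,v_k;B_j)\ge\beta n$ for all $j\ne i$.
\end{claim}

\begin{claimproof}
Suppose that such edges exist, and remove their ends from the sets $B_j$. Let $(k+1)q+g$ be admissible, so that $g\le\min\{q,k\}$ and $q\le0.8s$. In the $q$-template replace $g$ slots labelled $i$ by $g$ of the edges. In the $k$th power of this sequence no inserted edge is adjacent to another one or to a slot labelled $i$. Every slot has at least $\beta n/2$ candidates. Lemma~\ref{lem:complete}\ref{comp:b} gives $C^k_{(k+1)q+g}$, so \ALL{} holds, a contradiction.
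\end{claimproof}

For $0\le i\le k$ let $M_i:=\{v\in V(G):\deg(v;B_i)<\xi n\}$. Note that $B_i\subseteq M_i$.

\begin{claim}\label{cl:matching}
For $0\le i\le k$, there are no $T$ disjoint edges $bv$ with $b\in B_i$ and $v\in M_i$.
\end{claim}

\begin{claimproof}
Suppose that there are. By Lemma~\ref{lem:convex} and Claim~\ref{cl:parity}, fewer than $T/2$ of the vertices $v$ have at least $\gamma n$ neighbours in every $B_j$ with $j\ne i$. So for some $j\ne i$, at least $T/(2k)$ of them have fewer than $\gamma n$ neighbours in each of $B_i$ and $B_j$. By~\ref{E:size} one of $i,j$ is $0$, and we may assume that $\{i,j\}=\{0,1\}$.

By~\ref{E:join} these vertices lie outside $B_0\cup\dots\cup B_k$. By~\ref{E:size} each has at least $s/2$ neighbours in each of $D_1,B_2,\dots,B_k$. Their non-neighbours show that $|B_0|+|B_1|\le a+2\gamma n$. Hence $|B_1|\le a-s+3\gamma n$, and~\ref{E:size} gives
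\begin{equation}\label{eq:bigB}
|B_h|\ge1.9s\qquad\text{for }2\le h\le k.
\end{equation}

By Lemma~\ref{lem:convex}, among the corresponding edges there are two, $bv$ and $b'v'$, for which some set $S\subseteq\Gamma(v,v';D_1)$ has size $\lceil\gamma n\rceil$. Every vertex of $D_1$ has at least $s/2$ neighbours in $D_1$, again by~\ref{E:size}. So at least $\gamma\nu n^2/4$ edges join $S$ to $D_1\setminus(S\cup\{v,v'\})$. By~\ref{T:eg} they contain a path $P$ on $2c+1$ vertices with both ends in $S$, where $c:=\lceil\gamma^2n\rceil$.

Let $s/2\le q\le s$. By~\ref{E:join} we can greedily find a path $P'$ from $b'$ to $b$ on $2(q-c)-3$ vertices, alternating between $B_0$ and $B_1$, since it needs at most $s-\gamma^2n$ vertices of each set. Now $vPv'P'$ is a cycle on $2q$ vertices. Cut it into edges. No window contains both $v$ and $v'$, so every window has at least $s/3$ common neighbours in each of $B_2,\dots,B_k$. By~\eqref{eq:bigB}, all but four windows have at least $1.8s$. So the cycle lifts to $C^k_{(k+1)q}$.

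For $q<s/2$, apply Lemma~\ref{lem:complete}\ref{comp:b} to the $k$th power of the $q$-template. Thus \DIV{0} holds, a contradiction.
\end{claimproof}

Take a maximal family of disjoint edges as in Claim~\ref{cl:matching}. Its fewer than $2T$ vertices lie in $M_i$, and every vertex of $B_i$ with a neighbour in $M_i$ is adjacent to one of them. So the set $B_i'$ of vertices of $B_i$ without a neighbour in $M_i$ has size at least $|B_i|-2T\xi n\ge s/2$.

Let $Z:=V(G)\setminus\bigcup M_i$. No $k$ vertices of $Z$ have $\beta n$ common neighbours in each of $B_0,\dots,B_k$, since matching them into $B_0$ would contradict Claim~\ref{cl:parity}. So $|Z|<T'$ by Lemma~\ref{lem:convex}. Choose sets $B_i''\subseteq B_i'$ of size at least $2^{-T'}s/2\ge\beta n$ such that all vertices of $B_i''$ have the same neighbourhood in $Z$. By~\ref{E:join} there is a clique $Q=\{b_0,\dots,b_k\}$ with $b_i\in B_i''$. Every common neighbour of $Q$ lies in $Z$, and is therefore adjacent to all of $B_0''\cup\dots\cup B_k''$. Consequently
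\[
z:=|\Gamma(Q)|\le k-1.
\]

Let $U_i:=\Gamma(Q\setminus\{b_i\})$, so that $|U_i|\ge s$. For $j\ne i$ the set $U_i$ avoids $M_j$. So its vertices lie outside $B_j$ and have at least $\xi n$ neighbours in $B_j$. The sets $P_i:=U_i\setminus\Gamma(Q)$ are disjoint and have size at most $a$. Counting the non-neighbours of the vertices of $Q$ gives
\[
2z+\sum_{i=0}^k|P_i|\ge2n-(k+1)a=(k-1)a+2s.
\]
Hence, for every $J\subseteq\{0,\dots,k\}$ with $|J|\ge2$,
\[
\Big|\bigcup_{i\in J}U_i\Big|=z+\sum_{i\in J}|P_i|\ge(|J|-2)a+2s-z\ge|J|s-(k-1)\ge|J|\big(s-\lfloor k/2\rfloor\big).
\]
By Hall's theorem there are disjoint sets $Y_i\subseteq U_i$ of size $y:=s-\lfloor k/2\rfloor$. If $|B_i|\ge s$ for all $i\in[k]$, we instead put $y:=s$ and take sets $Y_0\subseteq U_0$ and $Y_i\subseteq B_i$, for $i\in[k]$, of that size.

Let $1\le q\le y$. For each $i$, put $\max\{0,q-|B_i|\}\le\eps'n$ vertices of $Y_i\setminus B_i$ into slots labelled $i$ of the $q$-template, keeping all inserted vertices at pairwise distance more than $2k$. There is room for this, since vertices are inserted only when $q\ge s-\eps'n$. In the $k$th power, each remaining slot is adjacent to at most one inserted vertex, and so has at least $\xi n$ candidates. Lemma~\ref{lem:complete}\ref{comp:b} gives $C^k_{(k+1)q}\subseteq G$. This proves both assertions.
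\end{proof}

\section{The proof of Lemma~\ref{lem:turan}}\label{sec:turan}

A counterexample must be close to the $k$-partite Tur\'an graph. We shall show that in one of its parts almost every vertex starts a path with more than $s/2$ edges. An edge in another part, or a vertex with many neighbours in all parts, would let us combine two such paths. In their absence, an exact count finishes the proof.

\begin{proof}[Proof of Lemma~\ref{lem:turan}]
Choose $\nu\ll\eps\ll\xi\ll1/K\ll\alpha\ll1/k$. Put $t:=t_p$ and $\ell:=f(t)$, and suppose that $P^k_\ell\not\subseteq G$. Since $a+s\le r_p(s+1)+s$ and $r_p\ge100$, we have
\begin{equation}\label{eq:t}
t\le\lceil1.01s\rceil+1\le2s+1\qquad\text{and}\qquad\ell\le3ks.
\end{equation}

There are at most $\ell n^k$ copies of $K_{k+1}$ in $G$. Otherwise, repeatedly discard all copies through a $k$-set that lies in at most $\ell$ remaining copies. Some copies survive, and among them we can build $P^k_\ell$ greedily. By~\ref{T:stab}, $V(G)$ therefore has a partition into $k$ parts of size at least $a$ with at most $\eps^2n^2/2$ edges inside the parts. Remove the at most $\eps n$ vertices with more than $\eps n$ neighbours in their own part. The remaining sets $I_1,\dots,I_k$ have size at least $a-\eps n$, and they are $2\eps$-joined by~\eqref{eq:budget}.

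A path on $t$ vertices in $I_i$ would lift using the other $k-1$ sets, so $2e(I_i)\le3s|I_i|$ by~\ref{T:eg}. Put
\[
X_i:=\{v\in I_i:\deg(v;I_i)\le Ks\},\qquad Z:=V(G)\setminus(X_1\cup\dots\cup X_k).
\]
Then $|Z|\le4n/K$.

\begin{claim}
At most one index $i$ satisfies $e(X_i)\ge\xi sn$.
\end{claim}

\begin{claimproof}
Suppose that $1$ and $2$ do. Build the $k$th power of a path by repeatedly appending an edge of $X_1$, an edge of $X_2$, and one vertex from each of $X_3,\dots,X_k$. At each step the previous $k$ vertices lie in other sets than the current one. So, until the length reaches $\ell$, at most $2k\eps n+\ell\le3k\eps n$ vertices of the current set are unavailable. They meet at most $3k\eps Ksn<\xi sn$ of its edges. We therefore reach length $\ell$, a contradiction.
\end{claimproof}

So we may assume that $e(X_i)<\xi sn$ for $i<k$. For these $i$, the set $L_i$ of vertices of $X_i$ with at most $s/(200k)$ neighbours in $X_i$ has size at least $n/(2k)$.

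\begin{claim}\label{cl:hub}
Let $0\le b\le0.65s$, and let $0\le p\le s$ be an integer with $p+2(0.99s-b)\ge1.01s$. Then fewer than $\alpha n$ vertices $x\in X_k$ both satisfy $\deg(x;X_k)\le b$ and start a path with $p$ edges in $X_k$.
\end{claim}

\begin{claimproof}
Suppose that the set $L_k$ of these vertices has size at least $\alpha n$, and fix such a path $P_x$ for each $x\in L_k$. Let $\mathcal F$ be the family of cliques $\{w_1,\dots,w_{k-1},x\}$ with $w_i\in L_i$ and $x\in L_k$ in which every $w_i$ is also adjacent to the second vertex of $P_x$, if there is one. Choosing $x$ first shows that $|\mathcal F|\ge\alpha(3k)^{1-k}n^k$.

Each $F\in\mathcal F$ has at least $s$ common neighbours, of which at most $b+s/200$ lie outside $Z$. So the family $\mathcal H$ of cliques $F\cup\{z\}$ with $F\in\mathcal F$ and $z\in Z$ has at least $(0.995s-b)|\mathcal F|$ members. Put $q:=\lceil0.99s-b\rceil$. Repeatedly discard all members containing a $k$-set which either belongs to $\mathcal F$ and lies in fewer than $q$ remaining members, or meets $Z$ and lies in at most $\ell$ remaining members. The number of discarded members is at most
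\[
(0.99s-b)|\mathcal F|+|Z|n^{k-1}\ell\le(0.99s-b)|\mathcal F|+12ksn^k/K<|\mathcal H|.
\]

Take $F=\{w_1,\dots,w_{k-1},x\}\in\mathcal F$ contained in a surviving member. Lift $P_x$ using the sets $X_i\setminus\{w_i\}$ with $i<k$, the first group being filled in advance by $w_1,\dots,w_{k-1}$. The definition of $\mathcal F$ provides the edges needed to apply Lemma~\ref{lem:complete}\ref{comp:a} in this way. We obtain a copy of $P^k_{f(p+1)}$ which avoids $Z$ and whose first $k$ vertices form $F$.

Extend it at the front, each time adding an unused vertex which forms a surviving member with the current first $k$ vertices. Every member has one vertex in each of $L_1,\dots,L_k,Z$. So a vertex of $Z$ is needed once in every $k+1$ steps, and then there are at least $q$ choices. At the other steps there are more than $\ell$ choices. As we never reach length $\ell$, we can make $(k+1)q$ steps. But then the length is $f(p+1)+(k+1)q=f(p+2q+1)$, which is at least $\ell$ by~\eqref{eq:t}. This is a contradiction.
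\end{claimproof}

\begin{claim}\label{cl:start}
For every set $Y$ of at most $5\xi n$ vertices, all but at most $120\alpha n$ vertices of $X_k\setminus Y$ start a path in $X_k\setminus Y$ with $h:=\lceil0.54s\rceil$ edges.
\end{claim}

\begin{claimproof}
Consider degrees and paths in $G[X_k]$. By Claim~\ref{cl:hub} with $(b,p)=(0.45s,0)$, fewer than $\alpha n$ vertices have degree at most $0.45s$. By Lemma~\ref{lem:dfs}, all but $10\alpha n$ vertices start a path with $\lceil0.4s\rceil$ edges. Claim~\ref{cl:hub} with $(b,p)=(0.65s,\lceil0.4s\rceil)$ now shows that at most $11\alpha n$ vertices have degree at most $0.65s$.

As all degrees are at most $Ks$, at most $100K\xi n\le\alpha n$ vertices have at least $0.05s$ neighbours in $Y\cap X_k$. So at most $12\alpha n$ vertices have degree less than $0.6s$ in $G[X_k\setminus Y]$. Apply Lemma~\ref{lem:dfs} once more.
\end{claimproof}

By~\eqref{eq:t} we have $2h+1\ge t$. For $i<k$ let $W_i:=\{v:\deg(v;I_i)<\xi n\}$, which contains $I_i$, and put $H:=G-\bigcup_{i<k}W_i$. We distinguish three cases. In each we lift using $I_1,\dots,I_{k-1}$.

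\emph{Case 1: some $W_i$ contains an edge $uv$.} By~\eqref{eq:budget}, all but $4\xi n$ vertices outside $I_i$ lie in $\Gamma(u,v)$. Two applications of Claim~\ref{cl:start} give disjoint paths on $h+1$ vertices in $\Gamma(u,v;X_k)$. Delete an end of the first if this is needed to make its order even. Place the paths one after the other and lift, with $uv$ as a bridge between them. The resulting length exceeds $f(2h+1)\ge\ell$.

\emph{Case 2: some $z\in V(H)$ has at least $a/10$ neighbours in $I_k$.} Then $z\notin I_k$, and $z$ has at least $a/20$ neighbours in $X_k$. Two applications of Claim~\ref{cl:start} give disjoint paths in $X_k$ with $h$ edges, each starting at a neighbour of $z$. Together with $z$ they form a path on $2h+3>t$ vertices. Every window has at least $\xi n-8\eps n\ge\ell+\xi n/2$ common neighbours in each $I_i$ with $i<k$. So a subpath on $t$ vertices lifts to $P^k_\ell$.

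\emph{Case 3: neither of the above holds.} Each $W_i$ is independent, so $|W_i|\le a$ and $H$ has at least $a+s$ vertices. An induced subgraph of $H$ on exactly $a+s$ vertices has minimum degree at least $s$. It therefore has at most $r_p$ connected components, and one of them has at least $t$ vertices. By~\ref{T:dirac} and~\eqref{eq:t}, it contains a path on $t$ vertices. By~\eqref{eq:budget}, every vertex of $H$ has at most $a/10+\eps n$ non-neighbours outside $I_k$. So every window has at least $a/2$ common neighbours in each $I_i$ with $i<k$, and the path lifts to $P^k_\ell$.

Each case contradicts our assumption.
\end{proof}

\section{Concluding remarks}

\paragraph{\bf Powers of cycles near the Tur\'an threshold}
Our results on cycles still assume that $s$ is linear in $n$. Some lower bound on $s$ is necessary. As observed in~\cite{ABH}, for $k=2$ the graph $J(H)$ contains no $C^2_6$ when $H$ is $C_4$-free, and such graphs $H$ exist with $s$ of order $\sqrt n$. We do not know whether Theorem~\ref{thm:main}\ref{main:cycle} holds whenever $s\ge C\sqrt n$, for a suitable $C=C(k)$.

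\smallskip
\paragraph{\bf The error term near the jumps}
Theorem~\ref{thm:main}\ref{main:generic} shows that an error term can be needed only when $a/s$ is close to an integer. Proposition~\ref{prop:sharp} shows that the full term $(k+1)\lfloor k/2\rfloor$ is needed for values of $a/s$ arbitrarily close to any odd integer greater than $1$. We have not determined the best error term for each individual pair $(n,\delta)$ near a jump.

\appendix

\section{Embedding Lemma}\label{sec:embed}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
We construct a homomorphism as in~\ref{R:embed}. Regard members of $C$ as ordered $(k+1)$-tuples. If two tuples differ in at most one coordinate, then any $k+1$ consecutive terms of their concatenation form a clique of $R$.

Fix a tuple $Q_0$. If $g>0$, choose it so that $Q_0$ and some cluster $y$ form a copy of $K_{k+2}$. Starting at $Q_0$ and changing one coordinate at a time, visit an ordering of every member of $C$, and then retrace these steps to $Q_0$. This can be done with $q_0$ tuples in all, where $q_0$ is bounded in terms of $k$ and $m_1$.

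If $q\le q_0+k$, concatenate $g$ copies of $(Q_0,y)$ and $q-g$ copies of $Q_0$. Otherwise take $g$ copies of $(Q_0,y)$ followed by the closed sequence above. Let $(x_Q)_{Q\in C}$ be an optimal fractional tiling. Insert $q-q_0-g$ further tuples by repeating one occurrence of each member $Q$ at most $\lceil(1-3d)x_Qn/m\rceil$ times. This is possible by the bound on $q$.

In both cases we obtain a cyclic sequence of $(k+1)q+g$ clusters in which any $k+1$ consecutive terms form a clique. Each cluster occurs at most $(1-3d)n/m+|C|+q_0+k\le(1-2d)n/m$ times. So~\ref{R:embed} gives $C^k_{(k+1)q+g}\subseteq G$.
\end{proof}

\end{document}
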